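\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}[definition]{Notation}
\newtheorem{remark}[definition]{Remark}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}\newcommand{\cS}{\mathcal S}
\newcommand{\gA}{\mathfrak A}\newcommand{\ee}{\mathrm e}
\newcommand{\Ad}{\operatorname{Ad}}\newcommand{\Lip}{\operatorname{Lip}}
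\renewcommand\labelenumi{\rm\alph{enumi})}

\begin{document}
\begin{center}
{\Large\bf Adiabatic deformations of filtered groupoid actions, pseudodifferential extensions and mapping cones}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}
Debord and Skandalis described the crossed product by the adiabatic groupoid as a pseudodifferential extension, in the sense of Baaj, of an action of $\R$ on the order $0$ operators. We prove this description for every filtration of H\"ormander type on a Lie groupoid. The filtration may be singular, the weights real, the base non compact and the coefficient algebra arbitrary. In the same generality, we show that the action of $\R$ can be removed after taking the crossed product by the zoom action. In particular, the $C^*$-algebra of the gauge adiabatic groupoid of any Lie groupoid is the crossed product of a mapping cone. This answers a question of Debord and Skandalis.

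\section{Introduction}

Connes' tangent groupoid, and more generally the adiabatic groupoid $\cG_{ad}$ of a Lie groupoid $\cG$, first served as a substitute for pseudodifferential operators in index theory. Debord and Skandalis \cite{DS1,DS2} found that the two are related at the level of $C^*$-algebras. Let $\cG$ have compact base and act on a $C^*$-algebra $A$, and let $\Psi$ be the algebra of order $0$ operators of this action. The imaginary powers of an elliptic operator define an action $\beta$ of $\R$ on $\Psi$, and \cite[Theorem 5.6]{DS2} gives an isomorphism
$$(A\otimes C_0(\R_+))\rtimes\cG_{ad}\simeq\Psi^*(\Psi,\beta,\R,0,A).\eqno(1)$$
The right hand side is an extension of $A$ by $\Psi\rtimes_\beta\R$, contained in Baaj's pseudodifferential extension \cite{Baaj}.

With the trivial action in place of $\beta$, the right hand side would be the mapping cone $C_\mu$ of the inclusion $\mu:A\to\Psi$. Take $A$ to be the algebra of functions on the base. It is noted in \cite[Remark 5.8]{DS2} that $C_\mu$ and $C^*(\cG_{ad})$ need not be isomorphic, but that for a pair groupoid Voiculescu's theorem gives
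$$C^*(\cG_{ad})\rtimes\R_+^*\simeq C_\mu\rtimes\R_+^*.\eqno(2)$$
Whether (2) holds for every Lie groupoid is left there as a question.

The groupoid approach has since been extended to filtered manifolds by van Erp and Yuncken \cite{EY1,EY2}, and to singular filtrations by Androulidakis, Mohsen and Yuncken \cite{AMY}. Le Breton \cite{LB} constructs deformation groupoids for singular filtrations of Lie groupoids. For a manifold filtered by subbundles, Ewert \cite{Ew} realized $\Psi$ as a generalized fixed point algebra. In that setting Cren \cite{Cr} identified $\Psi\rtimes\R$ with an ideal of the algebra of the tangent groupoid, using the representation theory of the osculating groups. This is the closest extension of (1) that we know. On the side of (2), Zenobi \cite{Ze} compares adiabatic groupoids and mapping cones in $K$-theory.

In this paper we prove both (1) and (2) for an arbitrary filtered groupoid action. To a filtration of $\cG$ and an action on $A$ we attach a deformation algebra $E$, with an ideal $J$ and a zoom action, and an algebra $\Psi$ of order $0$ operators. Theorem \ref{main} gives an equivariant isomorphism of extensions
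$$\begin{array}{ccccccccc}
0&\to&\Psi\rtimes_\beta\R&\to&\Psi^*(\Psi,\beta,\R,0,A)&\to&A&\to&0\\
&&\downarrow\simeq&&\downarrow\simeq&&\|\\
0&\to&J&\to&E&\to&A&\to&0,
\end{array}$$
and Theorem \ref{cone} gives $E\rtimes\R_+^*\simeq C_\mu\rtimes\R_+^*$. The following cases are covered.
\begin{enumerate}\renewcommand\labelenumi{\arabic{enumi}.}
\item For the trivial filtration, $E$ and $\Psi$ are the algebras of \cite{DS2}. We obtain (1) without compactness, and a positive answer to the question about (2).
\item For a filtration by subbundles, $E$ is the crossed product by the filtered adiabatic groupoid. We obtain a decomposition like Cren's for all groupoids and all coefficients, together with a description of the whole algebra $E$.
\item Finitely many sections of the algebroid satisfying H\"ormander's bracket condition, with arbitrary positive weights, define a filtration. No constant rank condition is needed. The weights may be irrational, in which case a homogeneous hypoelliptic differential operator need not exist.
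\end{enumerate}

We use no elliptic operator and no symbolic calculus to construct $\beta$. Its generator is the integral of a mollifier over all scales, an analogue of the logarithmic Laplacians of \cite{CW,GM}. For (2), the point is that the inclusions $\mu$ and $\beta_\eta\circ\mu$ are asymptotically unitarily equivalent. This replaces Voiculescu's theorem.

\medskip
The paper is organized as follows. The second section characterizes the contracting flows that admit a homogeneous self-adjoint multiplier. The third section defines the algebras of a filtered action and compares them with the usual ones. The fourth section proves (1), and the fifth proves (2). A lemma on gluing unitaries is placed in an appendix.

\begin{notation}
Groupoids are Hausdorff and second countable. We write $\cM(B)$ for the multiplier algebra of $B$, and $\cK=\cK(L^2(\R))$. We identify $\R$ with $\R_+^*$ by the exponential. We fix a continuous function $g:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,+\infty)$. The positive constants $C$ and $\delta$ may change from line to line. For regular operators we refer to \cite{Lance}.
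\end{notation}

\section{Contracting flows}

\subsection{Baaj's extension and Landstad's theorem}

Let $\beta$ be an action of $\R$ on a $C^*$-algebra $\Psi$. Write $\ee^{i\eta X}$ for the canonical unitary multipliers of $\Psi\rtimes_\beta\R$, so that $\hat\beta_s(X)=X+s$. For a $C^*$-subalgebra $A\subset\Psi$, the algebra of \cite[\S3.4]{DS2} is
$$\Psi^*(\Psi,\beta,\R,0,A)=\Psi\rtimes_\beta\R+A\,g(X)\ \subset\ \cM(\Psi\rtimes_\beta\R).$$

\begin{theorem}[Landstad, see {\cite[Theorem 7.8.8]{Ped}}]\label{landstad}
Let $\tau$ be an action of $\R$ on a $C^*$-algebra $J$, and $X$ a regular self-adjoint multiplier with $\tau_s(X)=X+s$. Let $\Psi$ be the set of invariant $P\in\cM(J)$ such that $Ph(X)$ and $h(X)P$ lie in $J$ for all $h\in C_0(\R)$, and such that $\beta_\eta(P)=\ee^{i\eta X}P\ee^{-i\eta X}$ is norm continuous in $\eta$. Then $\Psi$ is a $C^*$-algebra, and this covariant pair identifies $(\Psi\rtimes_\beta\R,\hat\beta)$ with $(J,\tau)$.
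\end{theorem}

We call $\Psi$ the Landstad algebra. It can be recovered by integration.

\begin{lemma}\label{integral}
Put $R=(X+i)^{-1}$. For $y\in J$ the integral $\int\tau_s(RyR^*)\,ds$ converges strictly and has norm at most $\pi\|y\|$. These integrals form a dense subspace of $\Psi$.
\end{lemma}
\begin{proof}
We have $\int\tau_s(RR^*)\,ds=\pi$ strictly. Domination for positive $y$ gives convergence, and complete positivity gives the bound. The elements $y$ such that $RyR^*=k_1(X)Pk_2(X)$, with $P\in\Psi$ and $k_1,k_2$ Schwartz functions, span a dense subspace of $J$. If $k_j(\lambda)=\int\check k_j(\eta)\ee^{i\eta\lambda}d\eta$, Fourier inversion shows that the corresponding integral is $2\pi\int\check k_1(\eta)\check k_2(-\eta)\beta_\eta(P)\,d\eta$. Such elements lie in $\Psi$ and approximate $P$.
\end{proof}

\subsection{Mollifiers}

Let $\tau$ be an action of $\R$ on a $C^*$-algebra $E$. Suppose that for each $e\in E$ the strict limit $\epsilon(e)=\lim_{s\to-\infty}\tau_s(e)$ exists in $\cM(E)$. Then $\epsilon$ is a morphism, and $A=\epsilon(E)$ consists of invariant multipliers. We say that $\tau$ is \emph{contracting} if moreover $\overline{AE}=E$ and the ideal $J=\ker\epsilon$ is essential. In that case $\cM(E)\subset\cM(J)$.

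For $p\in\cM(E)$ with $0\le p\le1$, put
$$p_s=\tau_s(p),\qquad q_s=\begin{cases}1-p_s&(s<0)\\-p_s&(s\ge0),\end{cases}\qquad X_N=\int_{-N}^Nq_s\,ds .$$
Integrals of multipliers are taken strictly. Note that $\|X_N\|\le N$.

\begin{definition}\label{moll}
We call $p$ a \emph{mollifier} if there are invariant multipliers $0\le\chi_n\le1$ of $E$, tending strictly to $1$, such that:
\begin{enumerate}
\item $ap\in E$ and $\epsilon(ap)=a$ for all $a\in A$;
\item $\chi_{n+1}\chi_n=\chi_n$ and $\chi_{n+1}p\chi_n=p\chi_n$;
\item $\rho_n(s)=\|(1-p_{-s})p\chi_n\|+\|p(1-p_{-s})\chi_n\|$ is integrable on $\R_+$, for each $n$;
\item $K=\sup_{n,N}\|[X_N,\chi_n]\|$ is finite.
\end{enumerate}
\end{definition}

The $\chi_n$ are only needed for non compact bases. When $\chi_n=1$, conditions b) to d) reduce to $\int_0^\infty\|(1-p_{-s})p\|\,ds<\infty$.

\begin{theorem}\label{flow}
A contracting flow has a mollifier if and only if $J$ has a regular self-adjoint multiplier $X$ such that $\tau_s(X)=X+s$ and
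\begin{equation}\label{radial}
ah(X)\in E,\qquad\epsilon(ah(X))=h(-\infty)a\qquad\big(a\in A,\ h\in C_0([-\infty,+\infty))\big).
\end{equation}
Given $p$, one may take for $X$ the closure of
$$X_0j=\int q_sj\,ds,\qquad j\in\cD=\Big\{j\in J;\ \int\|q_sj\|\,ds<\infty\Big\}.$$
\end{theorem}

\begin{proof}
If $X$ is given, then $p=g(X)$ and $\chi_n=1$ satisfy the definition, with $\rho_n(s)=0$ for $s\ge1$. Conversely, let $p$ be a mollifier. The operator $X_0$ is symmetric, $\cD$ is an invariant right ideal, and a change of variable gives $\tau_sX_0\tau_{-s}=X_0+s$. By invariance of $\chi_n$,
\begin{equation}\label{ortho}
\|(1-p_s)p_{s'}\chi_n\|+\|p_{s'}(1-p_s)\chi_n\|=\rho_n(s'-s)\qquad(s\le s').
\end{equation}
For $a\in A$ and $j\in J$ we have $p_saj=\tau_s(pa)j\to aj$ as $s\to-\infty$, and $\|p_saj\|=\|pa\,\tau_{-s}(j)\|\to0$ as $s\to+\infty$. So $p_s$ tends strictly on $J$ to $1$ at $-\infty$ and to $0$ at $+\infty$.

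\smallskip
\emph{Self-adjointness.} We combine the classical cut-off argument with localization at states (compare \cite{KL}). Put
$$m_N=\frac1N\int_{-N}^Np_s\,ds,\qquad d_N=m_N(2-m_N)=1-X_N^2/N^2 .$$
Then $d_N\to1$ strictly on $J$, and $2-m_N=\frac1N\int_{-N}^N(1-p_s)\,ds$. In $q_sd_N\chi_n$, place the factor $m_N$ next to $q_s$ if $s<-N$, and the factor $2-m_N$ if $s>N$. By b) and (\ref{ortho}),
$$\int_{|s|>N}\|q_sd_N\chi_n\|\,ds\le\frac4N\int_0^{2N}\!\!\int_r^\infty\rho_{n+1}(s)\,ds\,dr\ \xrightarrow[N\to\infty]{}\ 0 .$$
Hence the span $\cD_0$ of the sets $d_N\chi_nJ$ is a dense right ideal contained in $\cD$. Moreover
$$X_0d_N\chi_nj=(X_Nd_N\chi_n+z_{N,n})j,$$
where $z_{N,n}\in\cM(J)$ and $\|z_{N,n}\|\to0$ as $N\to\infty$.

Let $\lambda$ be real, and suppose that the right ideal $(X_0+i\lambda)\cD_0$ is not dense. It is then annihilated by a state $\omega$ of $J$ \cite[2.9.5]{Dix}. Extending $\omega$ to $\cM(J)$, we get
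$$\omega(X_Nd_N\chi_n)+\omega(z_{N,n})+i\lambda\,\omega(d_N\chi_n)=0 .$$
The operator $X_Nd_N=X_N-X_N^3/N^2$ is self-adjoint and its commutator with $\chi_n$ has norm at most $4K$. So the first term has imaginary part at most $2K$ in absolute value. Letting $N\to\infty$ and then $n\to\infty$ gives $|\lambda|\le2K$. Thus $(X_0\pm i\lambda)\cD_0$ is dense for $\lambda>2K$. The closure $X$ is therefore regular and self-adjoint, and $\cD_0$ is a core.

\smallskip
\emph{Spectral localization.} Fix $n$. We claim that, for $r>0$ and $h\in C_b(\R)$ with $|h|\le1$,
\begin{equation}\label{loc}
\begin{aligned}
\|(1-p)\chi_nh(X)\|^2&\le C/r&&\text{if }\operatorname{supp}h\subset(-\infty,-r],\\
\|p\chi_nh(X)\|^2&\le C/r&&\text{if }\operatorname{supp}h\subset[r,+\infty).
\end{aligned}
\end{equation}
Let $b=(1-p)\chi_n$. By (\ref{ortho}), $b^*X_Nb\ge-\int\rho_n$ and $\|[p,p_s]\chi_n\|\le\rho_n(|s|)$. The latter gives $\|[b,X_N]\|\le K+2\int\rho_n$. Represent $J$ faithfully and nondegenerately on a Hilbert space $\cH$. We have $X_N\xi\to X\xi$ on the core spanned by $\cD\cH$. Consequently, with $C=K+3\int\rho_n$,
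$$\operatorname{Re}\langle b\xi,bX\xi\rangle\ge-C\|\xi\|^2\qquad(\xi\in\operatorname{dom}X).$$
If $\xi$ lies in the spectral subspace of $(-\infty,-r]$, it follows that
$$\|b\xi\|^2=-\int_0^\infty\frac d{d\sigma}\|b\,\ee^{\sigma X}\xi\|^2d\sigma\le2C\int_0^\infty\ee^{-2\sigma r}\|\xi\|^2d\sigma=\frac Cr\|\xi\|^2 .$$
This is the first inequality. The second is proved in the same way with $b=p\chi_n$ and $-X$, since then $b^*X_Nb\le\int\rho_n$.

\smallskip
\emph{Proof of (\ref{radial}).} Let $a=\epsilon(e)$. Then $a\chi_n=\epsilon(e\chi_n)$ lies in $A$ and tends to $a$ in norm. For $h\in C_c(\R)$, translating (\ref{loc}) by $\tau$ gives
$$\chi_nh(X)=\lim_{r\to\infty}(p_{-r}-p_r)\chi_nh(X)$$
in norm. As $a(p_{-r}-p_r)\in J$, we obtain $ah(X)\in J$. This extends to $h\in C_0(\R)$, and $Eh(X)\subset J$ because $E=\overline{EA}$. Next,
$$\chi_ng(X)-p\chi_n=(1-p)\chi_ng(X)-p\chi_n(1-g(X)).$$
By (\ref{loc}), this is the norm limit as $r\to\infty$ of
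$$(1-p)\chi_n\big(g(X)-g(X+r)\big)-p\chi_n\big(g(X-r)-g(X)\big).$$
Both functions of $X$ occurring here have compact support. Multiplying on the left by $a$ gives $a\chi_ng(X)-ap\chi_n\in J$. Letting $n\to\infty$, we find $ag(X)-ap\in J$, which proves (\ref{radial}).
\end{proof}

\section{The algebras of a filtered groupoid action}

\subsection{Filtrations and exponential kernels}

Let $\cG$ be a Lie groupoid with base $M$ and algebroid $\gA\cG$. A compactly supported section $Z$ of $\gA\cG$ differentiates functions $h$ on $M$ through the anchor. We write $Z(h)$ for the derivative and $\Phi^Z_s$ for the flow. The section also acts on $C_c^\infty(\cG;\Omega^{1/2})$, by the Lie derivative along its right invariant vector field, and we denote this operator by $Z$ too. The operator of the section $hZ$ is $h\circ Z+\frac12Z(h)$. The flow of the right invariant field defines a strictly continuous group of unitary multipliers $\ee^{sZ}$ of $C^*(\cG)$, with $\ee^{sZ}h\,\ee^{-sZ}=h\circ\Phi_s^Z$.

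\begin{definition}
A \emph{filtration} is an increasing family $(\cF_v)_{v>0}$ of $C^\infty(M)$-modules of compactly supported sections of $\gA\cG$ such that $[\cF_v,\cF_w]\subset\cF_{v+w}$, and such that $M$ is covered by open sets carrying frames. A \emph{frame} on $U$ is a finite family $Y_j\in\cF_{v_j}$ $(1\le j\le k)$ which spans $\gA\cG$ at each point of $U$, and such that every $Z\in\cF_v$ is on $U$ a $C^\infty(U)$-combination of the $Y_j$ with $v_j\le v$.
\end{definition}

This includes the filtrations of \cite{AMY,LB}. The trivial filtration consists of all compactly supported sections for $v\ge1$, and of $0$ for $v<1$.

Given a frame and $f\in C_c^\infty(\R^k\times U)$, put $Y_j^t=t^{v_j}Y_j$ and
$$W=W(\xi,t)=\sum_j\xi_jY_j^t,\qquad Q_t(f)=\int_{\R^k}f(\xi,\cdot)\,\ee^{W(\xi,t)}d\xi\qquad(t>0).$$
We have $\|Q_t(f)\|\le\int\sup_x|f(\xi,x)|\,d\xi$. Also $Q_{ut}(f)=Q_t(f^u)$, where $f^u$ is obtained by dilating each $\xi_j$ by $u^{v_j}$ and preserving the integral. These kernels, and the next lemma, are adapted from the calculus of bisubmersions of \cite{AS,AMY}. We give a direct proof.

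\begin{lemma}\label{kernels}
The following hold for small $t$, uniformly for $f$ in a bounded subset of $C_c^\infty(\R^k\times U)$.
\begin{enumerate}
\item $Q_t(f)$ lies in $C_c^\infty(\cG;\Omega^{1/2})$ and depends continuously on $t$.
\item For $Z\in\cF_v$ we have $t^vZQ_t(f)=Q_t(\Lambda_Zf)+O(t^\delta)$. Here $\Lambda_Z=\sum_j\lambda_j(\xi,x)\partial_{\xi_j}$, where $\lambda_j$ is a polynomial in the $\xi_i$ with $v_i<v_j$, with coefficients smooth in $x$.
\item $Q_t(f)^*=Q_t(f^\dagger)+O(t^\delta)$, where $f^\dagger(\xi,x)=\bar f(-\xi,x)$. For $Z\in\cF_v$, the family $t^vZQ_t(f)^*$ is bounded.
\item If $Q'_t(f')$ comes from a second frame, then $Q'_t(f')Q_t(f)=Q_t(f'')+O(t^\delta)$ for some $f''\in C_c^\infty(\R^k\times U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work with $(\xi,x)$ in a compact subset of $\R^k\times U$, and with $t$ so small that $\Phi^W_s(x)\in U$ for $|s|\le1$. On $U$, write $[Y_i,Y_j]=\sum_lc_{ij}^lY_l$, the sum being over $v_l\le v_i+v_j$. Then
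$$[W,Y_j^t]=\sum_l\Gamma_{jl}Y_l^t,\qquad\Gamma_{jl}=\sum_i\xi_i\,c_{ij}^l\,t^{v_i+v_j-v_l}.$$
Differentiation in $s$ shows that $\ee^{sW}Y_j^t\ee^{-sW}$ is the operator of the section $\sum_lG_{jl}(s)Y_l^t$, where $G'(s)=(\Gamma\circ\Phi_s^W)G(s)$ and $G(0)=1$. With $H=\int_0^1G(s)\,ds$, Duhamel's formula gives
\begin{equation}\label{duh}
\partial_{\xi_j}\ee^W=\sum_l\big(H_{jl}\circ Y_l^t+\tfrac12Y_l^t(H_{jl})\big)\ee^W .
\end{equation}
The matrix $H$ is a smooth function of $\xi$, $x$ and finitely many positive powers of $t$. Hence $H=H^0+O(t^\delta)$ with all derivatives in $(\xi,x)$, where $H^0=\int_0^1\exp(s\Gamma^0)\,ds$ and $\Gamma^0$ is the value of $\Gamma$ at $t=0$. The entry $\Gamma^0_{jl}$ vanishes unless $v_l>v_j$, and it involves only the $\xi_i$ with $v_i<v_l$. So $H^0$ is unipotent, and $(H^0)^{-1}_{lj}$ is a polynomial in the $\xi_i$ with $v_i<v_j$. In particular $H$ is invertible for small $t$.

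a) The kernel $Q_t(f)$ is the push-forward of a smooth compactly supported density by $(\xi,x)\mapsto\exp(W)(x)\in\cG$. By (\ref{duh}) this map is a submersion on its support, since $H$ is invertible and the $Y_l$ span $\gA\cG$.

b) Multiply (\ref{duh}) by $fH^{-1}_{lj}$, sum over $j$ and integrate by parts. This gives
$$\int f\circ Y_l^t\,\ee^Wd\xi=-Q_t\Big(\sum_j\partial_{\xi_j}(fH^{-1}_{lj})+\frac12\sum_{j,m}fH^{-1}_{lj}\,Y_m^t(H_{jm})\Big).$$
The right side is $-Q_t\big(\sum_j(H^0)^{-1}_{lj}\partial_{\xi_j}f\big)+O(t^\delta)$. If $Z=\sum_{v_l\le v}z_lY_l$ on $U$, then the operator $t^vZ\circ f$ equals $\sum_lt^{v-v_l}z_lf\circ Y_l^t$ plus a function that is $O(t^v)$. This proves b), with $\lambda_j=-\sum_{v_l=v}z_l(H^0)^{-1}_{lj}$.

c) We have $Q_t(f)^*=Q_t(f_t)$, where $f_t(\xi,x)=\bar f(-\xi,\Phi_1^{W}(x))$. The $f_t$ form a bounded set of test functions, and $f_t=f^\dagger+O(t^\delta)$. Apply b).

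d) Let $W'=\sum\eta_it^{v_i'}Y_i'$ and $\Lambda_\eta=\sum\eta_i\Lambda_{Y'_i}$. The vector field $\Lambda_\eta$ is triangular, hence complete. By b), the derivative in $s$ of $\ee^{(1-s)W'}Q_t(\ee^{s\Lambda_\eta}f)$ is $O(t^\delta)$, uniformly for bounded $\eta$. Thus $\ee^{W'}Q_t(f)=Q_t(\ee^{\Lambda_\eta}f)+O(t^\delta)$. Take $f''=\int f'(\eta,\cdot)\,\ee^{\Lambda_\eta}f\,d\eta$.
\end{proof}

\subsection{The deformation algebra and the order $0$ operators}

Let $\cG$ act on a $C_0(M)$-algebra $A$, and let $B$ be the full or the reduced crossed product (see \cite[\S2]{DS2}). Then $A\subset\cM(B)$, and $C^*(\cG)$ acts nondegenerately on $B$.

Let $\cA$ be the set of $a\in C_c(M)A$ such that $\|[\ee^{\sum\xi_jZ_j},a]\|=O(|\xi|)$ for every finite family of compactly supported sections $Z_j$. It is a $*$-algebra and a $C_c^\infty(M)$-module. It contains the convolutions of elements of $A$ by smooth compactly supported densities, since conjugation by $\ee^Z$ only translates the density. It is therefore dense in $A$ \cite[\S4.3.1]{DS2}. For $a\in\cA$ or $a\in C_c^\infty(M)$, and bounded $\xi$,
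\begin{equation}\label{comm}
\|[\ee^{W(\xi,t)},a]\|=O(t^\delta)\qquad(t\to0).
\end{equation}

Let $\cE$ be the set of bounded continuous maps $e:\R_+^*\to B$ which vanish for large $t$ and satisfy
\begin{equation}\label{expansion}
e(t)=\sum_ia_iQ_t(f_i)+O(t^\delta)\qquad(t\to0)
\end{equation}
for some $\delta>0$. The sum is finite, $a_i\in\cA$, and each $f_i$ may use its own frame. Define $\cS$ in the same way, with values in $C^*(\cG)$ and without the $a_i$. By Lemma \ref{kernels} and (\ref{comm}), $\cS$ and $\cE$ are $*$-algebras and $\cS\cE\subset\cE$. They are stable under the zoom action $\tau_s(e)(t)=e(\ee^st)$, which is norm continuous on them, and under $e\mapsto\int_{-N}^N\tau_s(e)\,ds$. As $t\to0$, $e(t)$ tends strictly to $\epsilon(e)=\sum a_i\int f_i(\xi,\cdot)\,d\xi$.

\begin{definition}\label{algebras}
The \emph{deformation algebra} $E$ is the closure of $\cE$ in $C_b(\R_+^*,B)$. We write $J$ for the kernel of $\epsilon:E\to A$, and $\cJ=\cE\cap J$. The \emph{algebra of order $0$ operators} $\Psi$ is the closure in $\cM(B)$ of the set of integrals $\int_0^\infty j(t)\frac{dt}t$, $j\in\cJ$.
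\end{definition}

This definition of $\Psi$ follows \cite[Theorem 3.7]{DS1}. Theorem \ref{main} will show that the integrals converge strictly and that $\Psi$ is an algebra.

Call a bounded family $e':\R_+^*\to\cM(B)$ \emph{regular} if it vanishes for large $t$ and if, for every frame and for $\xi$ in a bounded set,
$$\|(\ee^{W(\xi,ut)}-1)e'(t)\|\le Cu^\delta\qquad(0<u\le1,\ t>0).$$
Below, $\theta\in C_c^\infty(\R_+)$ denotes a function with $0\le\theta\le1$, equal to $1$ near $0$, and with support so small that Lemma \ref{kernels} applies.

\begin{lemma}\label{regular}
\begin{enumerate}
\item The families $\theta Q(f)$ and $\theta Q(f)^*$ are regular. Regularity is preserved by sums, by left multiplication by $\cA$ or $C_c^\infty(M)$, and by right multiplication by bounded families.
\item If $e\in\cS$ or $e\in\cE$, and $e'$ is regular, then $\|(\tau_{-s}(e)-\epsilon(e))e'\|\le C\ee^{-\delta s}$ for $s\ge0$.
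\item The flow $\tau$ on $E$ is contracting, with limit $\epsilon$ and $\epsilon(E)=A$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) Use $\ee^W-1=\int_0^1\ee^{sW}W\,ds$ and $W(\xi,ut)=\sum\xi_ju^{v_j}Y_j^t$, together with Lemma \ref{kernels} b), c) and (\ref{comm}).

b) By (\ref{expansion}), $e(ut)-\epsilon(e)=\sum a_i\int f_i\,(\ee^{W(\xi,ut)}-1)\,d\xi+O((ut)^\delta)$, and $t$ is bounded on the support of $e'$.

c) Every element of $\cE$ is the sum of a regular family and an element of $C_0(\R_+^*,B)$. For $e'$ of the first kind, $\tau_{-s}(e)e'\to\epsilon(e)e'$ by b). For $e'$ of the second kind, this follows from the strict convergence of $e(t)$. We conclude by density and by taking adjoints. The image of $\epsilon$ is closed and contains $\cA$. Clearly $\overline{AE}=E$. Finally, $J$ contains the essential ideal $C_0(\R_+^*,B)$.
\end{proof}

\subsection{Comparison with the usual algebras}

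Suppose that the weights are integers and that each $\cF_v$ is the module of compactly supported sections of a subbundle. There is then a filtered adiabatic Lie groupoid $\cG_{ad}$ over $M\times\R_+$ \cite{EY1}. Its algebroid is spanned by the sections $t^vZ$, $Z\in\cF_v$ with $v$ an integer. Its restriction to $t>0$ is $\cG\times\R_+^*$, and its restriction to $t=0$ is a bundle of simply connected nilpotent groups.

\begin{proposition}\label{compare}
\begin{enumerate}
\item In this case $E=(A\otimes C_0(\R_+))\rtimes\cG_{ad}$.
\item For the trivial filtration, $\Psi$ is the algebra $\Psi^*(A,\alpha,\cG)$ of \cite{DS2}, namely the closed span of the products $aP$, where $a\in A$ and $P$ is a compactly supported classical operator of order $0$ on $\cG$.
\end{enumerate}
\end{proposition}
\begin{proof}
a) The fibre at $0$ is amenable. So $C_0(\R_+^*,B)$ is an essential ideal of the crossed product \cite[\S2.2.5]{DS2}, and the crossed product embeds in $C_b(\R_+^*,B)$. By (\ref{duh}), the map $(\xi,x,t)\mapsto\exp(W)(x)\in\cG_{ad}$ is a submersion near $t=0$. At $t=0$ it is onto the nilpotent groups over $U$. Hence $\theta Q(f)\in C_c^\infty(\cG_{ad})$, and every element of $C_c^\infty(\cG_{ad})$ agrees at $t=0$ with a sum of such families. An element of $C_c^\infty(\cG_{ad})$ vanishing at $t=0$ is $O(t)$. Both algebras are thus the closed span of $C_0(\R_+^*,B)$ and $A\,C_c^\infty(\cG_{ad})$.

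b) The terms $O(t^\delta)$ integrate to elements of $B$, and give all of $B$. Let $j=\sum a_iF_i\in\cJ$ with $F_i\in C_c^\infty(\cG_{ad})$. Choose $F'$ with $\epsilon(F')=1$ on the supports of all the $\epsilon(F_i)$. Replacing $F_i$ by $F_i-\epsilon(F_i)F'$ does not change $j$. So $\Psi$ is the closed span of $B$ and of the elements $a\int F(t)\frac{dt}t$ with $\epsilon(F)=0$.

Let $\hat F_0$ be the fibrewise Fourier transform of $F$ at $t=0$. It vanishes on the zero section. In an exponential chart, $\int F(t)\frac{dt}t$ is, modulo $C^*(\cG)$, the operator with full symbol $\int\theta(t)\hat F_0(x,t\zeta)\frac{dt}t$. At infinity, this symbol differs by a rapidly decreasing function from the homogeneous function $\sigma_F=\int\hat F_0(x,t\zeta)\frac{dt}t$. The operator is therefore classical of order $0$, with principal symbol $\sigma_F$. Every smooth compactly supported principal symbol is obtained in this way from a Schwartz function $F_0$ of integral zero. Approximating $F_0$ by compactly supported functions of integral zero shows that the $\sigma_F$ are dense. This proves b).
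\end{proof}

\begin{remark}
For filtered manifolds, the description of the operators of \cite{EY2} by integrals $\int j(t)\frac{dt}t$ is established in \cite{Cr}; see also \cite{Ew}. For singular filtrations we take Definition \ref{algebras} as the definition. The norm of $E$ is then the supremum over $t>0$, and we make no claim about larger completions.
\end{remark}

\section{The deformation algebra as a pseudodifferential extension}

\subsection{Construction of a mollifier}

Choose real functions $\phi_i\in C_c^\infty(U_i)$, $i\ge1$, with locally finite supports and $\sum\phi_i^2=1$, where each $U_i$ carries a frame. Choose $\chi_n\in C_c^\infty(M)$ with $0\le\chi_n\le1$, such that every compact set is eventually contained in $\{\chi_n=1\}$. We require that $\chi_{n+1}=1$ on $\operatorname{supp}\chi_n$ and on every $\operatorname{supp}\phi_i$ that meets $\operatorname{supp}\chi_n$. Let $\gamma_i\ge0$ be test functions of $\xi$ with integral $1$, and let $\theta_i$ be cut-off functions as above, supported in $[0,1]$. Put
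$$b_i(t)=\theta_i(t)\int\gamma_i(\xi)\,\ee^{W_i(\xi,t)}d\xi,\qquad p^{(i)}=\phi_ib_ib_i^*\phi_i,\qquad p=\sum_ip^{(i)} .$$

\begin{proposition}\label{existence}
If the supports of the $\theta_i$ are small enough, then $p$ is a mollifier for $(E,\tau)$.
\end{proposition}
\begin{proof}
We have $\|b_i\|\le1$ and $\phi_ib_i=\theta_iQ(\gamma_i\otimes\phi_i)$. So $p^{(i)}$ is a regular element of $\cS$, with $0\le p^{(i)}\le\phi_i^2$ and $\epsilon(p^{(i)})=\phi_i^2$. The sum is locally finite and $0\le p\le1$. The families $p\chi_n$ and $\chi_np$ are regular elements of $\cS$, with image $\chi_n$ under $\epsilon$. It follows that $p\in\cM(E)$ and that conditions a) and b) of Definition \ref{moll} hold. By Lemma \ref{regular} b), both
$$(1-p_{-s})p\chi_n=\big(\chi_{n+1}-\tau_{-s}(p\chi_{n+1})\big)p\chi_n\quad\text{and}\quad\chi_n(1-p_{-s})p=\big(\chi_n-\tau_{-s}(\chi_np)\big)\chi_{n+1}p$$
decay exponentially in $s$. This gives c).

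For fixed $i$, the commutator $[p^{(i)},\chi_n]$ vanishes for all but finitely many $n$. By (\ref{comm}), $\|[p^{(i)}(t),\chi_n]\|\le C_i\theta_i(t)^2t^{\delta_i}$, with constants independent of $n$ and of $\theta_i$. Shrink the support of $\theta_i$ until the integral of this bound against $dt/t$ is at most $2^{-i}$. Then $\|[X_N,\chi_n]\|\le\int_0^1\|[p(t),\chi_n]\|\frac{dt}t\le1$, which is d).
\end{proof}

\subsection{The isomorphism}

\begin{theorem}\label{main}
Let a Lie groupoid with a filtration act on a $C^*$-algebra $A$. Then $\Psi$ is a $C^*$-algebra containing $A$ and the ideal $B$. There is a regular self-adjoint multiplier $L\ge0$ of $B$ with the following properties.
\begin{enumerate}
\item The formula $\beta_\eta=\Ad\ee^{i\eta L}$ defines a continuous action of $\R$ on $\Psi$, and $h(L)\Psi\subset B$ for $h\in C_0(\R)$.
\item Every $a\in\cA$ preserves the domain of $L$, and $[L,a]\in B$.
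\item The formula $Ph(X)\mapsto\big(Ph(L+\log t)\big)_{t>0}$ defines an isomorphism
$$\Psi^*(\Psi,\beta,\R,0,A)\simeq E .$$
It maps $\Psi\rtimes_\beta\R$ onto $J$, and it carries the dual action to the zoom action.
\end{enumerate}
\end{theorem}

The operator $\ee^L$ plays the role of the elliptic operator of order $1$ in \cite{DS2}.

\begin{proof}
Theorem \ref{flow} and Proposition \ref{existence} provide a multiplier $X$ of $J$. Let $\Psi'$ be its Landstad algebra. Since $C_0(\R_+^*,B)$ is essential in $J$, invariant multipliers of $J$ are constant families. Thus $\Psi'\subset\cM(B)$. Let $L$ be the value of $X$ at $t=1$. By covariance, its value at $t$ is $L+\log t$. Hence the action on $\Psi'$ is $\Ad\ee^{i\eta L}$. Evaluating $h(X)\Psi'\subset J$ at $t=1$ gives $h(L)\Psi'\subset B$. An element $b\in B$ multiplies $J$ into $C_0(\R_+^*,B)$, and it satisfies the conditions of Theorem \ref{landstad}. So $B\subset\Psi'$.

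\smallskip
\emph{The algebra $A$.} Consider
$$b\longmapsto\int_0^1(1-p(t))\,b\,\frac{dt}t,$$
defined for those $b\in B$ for which the integral converges absolutely. This positive symmetric operator extends the value of $X_0$ at $t=1$, so its closure is $L$. For $a\in\cA$, the commutator $[p,a]$ is a finite sum of terms $[p^{(i)},a]$. It takes values in $B$ and is $O(t^\delta)$. Hence $a$ preserves this core, and $[L,a]=-\int_0^1[p(t),a]\frac{dt}t\in B$. This proves b). It also shows that $\eta\mapsto\ee^{i\eta L}a\ee^{-i\eta L}$ is Lipschitz. With (\ref{radial}), we get $A\subset\Psi'$ and $E=J+Ag(X)$. By Theorem \ref{landstad}, statements a) and c) hold with $\Psi'$ in place of $\Psi$.

\smallskip
\emph{The inclusion $\Psi\subset\Psi'$.} Let $j\in\cJ$. A remainder $O(t^\delta)$ integrates to an element of $B$, so we may assume $j=\theta\sum a_iQ(f_i)$. Then $j$ and $j^*$ are regular, and $j=\chi_nj\chi_n$ for large $n$. For $s\ge0$,
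$$\|q_{-s}j\|\le\|(\chi_n-\tau_{-s}(p\chi_n))j\|,\qquad\|q_sj\|=\|\tau_{-s}(j^*)\chi_np\| .$$
Lemma \ref{regular} b), applied also with $j^*$ in place of $j$, gives $\|q_sj\|+\|jq_s\|\le C\ee^{-\delta|s|}$ for all $s$. Therefore
$$\|q_sjq_{s'}\|\le C\ee^{-\delta(|s|+|s'|)/2}.$$
It follows that $j\in\cD$ and $((X+i)j)^*\in\cD$, so $j=RyR^*$ for some $y\in J$. By Lemma \ref{integral}, $\int\tau_s(j)\,ds$ converges strictly to an element of $\Psi'$. Its value at $t=1$ is $\int j(t)\frac{dt}t$.

\smallskip
\emph{The inclusion $\Psi'\subset\Psi$.} The map $e\mapsto e-\epsilon(e)p$ is a bounded projection of $E$ onto $J$ which sends $\cE$ into $\cJ$. So $\cJ$ is dense in $J$. In the notation of the proof of Theorem \ref{flow}, we have $d_N\chi_n=Rw_{N,n}$ with $w_{N,n}\in\cM(J)$. Since $\cD_0$ is a core, the sets $w_{N,n}J$ span a dense subspace of $J$. Hence so do the elements $y=w_{N,n}\,j\,w_{N',n'}^*$ with $j\in\cJ$.

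Now $m_N\chi_n\in\cS$, and therefore $d_N\chi_n=2m_N\chi_n-m_N\chi_{n+1}m_N\chi_n\in\cS$. For $y$ as above, this gives $RyR^*=d_N\chi_n\,j\,\chi_{n'}d_{N'}\in\cJ$. By Lemma \ref{integral}, the integrals of these elements span a dense subspace of $\Psi'$.
\end{proof}

\section{The gauge adiabatic algebra and the mapping cone}

Let $\mu:A\to\Psi$ be the inclusion. Its mapping cone is
$$C_\mu=\{f\in C_0(\R_+,\Psi);\ f(0)\in A\},$$
on which $\R_+^*$ acts by rescaling.

\subsection{An asymptotic unitary equivalence}

Define an automorphism $\varphi$ of $C_0(\R,\Psi)$ by $\varphi(F)(\eta)=\beta_{-\eta}(F(\eta))$.

\begin{lemma}\label{path}
There is a locally Lipschitz path $(u_r)_{r\ge0}$ of unitaries in $1+C_0(\R,\cM(\Psi))$ such that $u_0=1$ and $\|u_rFu_r^*-\varphi(F)\|\to0$ for all $F\in C_0(\R,A)$.
\end{lemma}
\begin{proof}
Let $\kappa\in C_c^\infty(\R)$ be real, with $\kappa(\lambda)=\lambda$ for $|\lambda|\le1$. Put $\kappa_r(\lambda)=r\kappa(\lambda/r)$ and $\kappa_0=0$. The map $r\mapsto\kappa_r$ is Lipschitz for the uniform norm, and $\kappa_r(L)\in\cM(\Psi)$ by Theorem \ref{main} a). Set
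$$u_r(\eta)=\exp\big(-i\kappa_r(\eta)\kappa_r(L)\big).$$
Let $a\in\cA$ and $b=[L,a]\in B$. Writing $\kappa(\lambda)=\int\check\kappa(\zeta)\ee^{i\zeta\lambda}d\zeta$, we have
$$[\kappa_r(L),a]=\int i\zeta\,\check\kappa(\zeta)\int_0^1\ee^{is\zeta L/r}\,b\,\ee^{i(1-s)\zeta L/r}\,ds\,d\zeta .$$
Because $b$ belongs to $B$, this converges \emph{in norm} to $\kappa'(0)b=b$ as $r\to\infty$. Thus $\|[L-\kappa_r(L),a]\|\to0$. For $|\eta|\le r$,
$$\|u_r(\eta)au_r(\eta)^*-\beta_{-\eta}(a)\|=\big\|[\ee^{i\eta(L-\kappa_r(L))},a]\big\|\le|\eta|\,\|[L-\kappa_r(L),a]\| .$$
This proves the convergence for $F=a\otimes k$ with $k\in C_c(\R)$. The general case follows by density.
\end{proof}

\subsection{The crossed product by the zoom action}

\begin{theorem}\label{cone}
For every filtered groupoid action, there is an isomorphism
$$E\rtimes_\tau\R_+^*\simeq C_\mu\rtimes\R_+^* .$$
It maps $J\rtimes\R_+^*$ onto $\Psi\otimes\cK$, preserves the ideal $B\otimes\cK$, and induces the identity on the quotient $A\otimes C^*(\R_+^*)$.
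\end{theorem}
\begin{proof}
Put $x=\log t$ and $\Pi=-i\,d/dx$. Both $E$ and $C_\mu$ embed equivariantly in $\cM(C_0(\R,B))$. Their crossed products therefore embed in $\cM(B\otimes\cK)$, acting on $B\otimes L^2(\R)$, with $\tau_s$ implemented by $\ee^{is\Pi}$.

For $F\in C_0(\R,\Psi)$ put $y_F=F(\Pi)g(x)$. The map $F\mapsto y_F$ is a morphism modulo $\Psi\otimes\cK$ (see the appendix), and
$$C_\mu\rtimes\R_+^*=\Psi\otimes\cK+\{y_F;\ F\in C_0(\R,A)\}.$$
By Theorem \ref{main}, $E\rtimes\R_+^*$ is the closed span of two kinds of operators:
\begin{itemize}
\item $F(\Pi)h(x+L)$ with $F\in C_0(\R,\Psi)$ and $h\in C_0(\R)$, which span $J\rtimes\R_+^*$;
\item $F(\Pi)g(x+L)$ with $F\in C_0(\R,A)$.
\end{itemize}
The unitary $V=\ee^{iL\otimes\Pi}$ of Takai duality satisfies $V^*(x+L)V=x$ and $V^*F(\Pi)V=\varphi(F)(\Pi)$. Hence $V^*(J\rtimes\R_+^*)V=\Psi\otimes\cK$, and
$$V^*(E\rtimes\R_+^*)V=\Psi\otimes\cK+\{y_{\varphi(F)};\ F\in C_0(\R,A)\}.$$
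By Lemmas \ref{path} and \ref{glue}, there is a unitary $U\in\cM(\Psi\otimes\cK)\subset\cM(B\otimes\cK)$ such that $Uy_FU^*-y_{\varphi(F)}\in\Psi\otimes\cK$ for all $F\in C_0(\R,A)$. Then $\Ad(VU)$ maps $C_\mu\rtimes\R_+^*$ onto $E\rtimes\R_+^*$. It preserves $B\otimes\cK$, and it sends $y_F$ to $F(\Pi)g(x+L)$ modulo $J\rtimes\R_+^*$.
\end{proof}

The gauge adiabatic groupoid is $\cG_{ga}=\cG_{ad}\rtimes\R_+^*$. Taking the trivial filtration and using Proposition \ref{compare}, we answer the question of \cite[Remark 5.8]{DS2}.

\begin{corollary}
For every Lie groupoid $\cG$, we have $C^*(\cG_{ga})\simeq C_\mu\rtimes\R_+^*$, where $\mu:C_0(M)\to\Psi^*(\cG)$ is the inclusion. The same holds for the reduced algebras, and with coefficients in any $\cG$-algebra.
\end{corollary}

\begin{remark}
The crossed product cannot be omitted in Theorem \ref{cone}, and the isomorphism cannot in general be made equivariant for the dual actions \cite[Remark 5.8]{DS2}. Connes' Thom isomorphism nevertheless gives $K_*(E)\simeq K_*(C_\mu)$ for every filtered action.
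\end{remark}

\section{Appendix: gluing a path of unitaries}

Let $\Psi$ be any $C^*$-algebra and $\cH=\Psi\otimes L^2(\R)$. We write $\equiv$ for equality modulo compact operators of Hilbert $\Psi$-modules. We keep the notation $x$, $\Pi$ and $y_F=F(\Pi)g(x)$, and use two elementary facts.
\begin{enumerate}
\item For $F\in C_0(\R,\Psi)$, we have $\psi(x)F(\Pi)\equiv0$ if $\psi\in C_0(\R)$, and $[\psi(x),F(\Pi)]\equiv0$ if $\psi\in C([-\infty,+\infty])$. In particular $F\mapsto y_F$ is a morphism modulo compact operators, and $\psi(x)y_F\equiv\psi(-\infty)y_F$.
\item If $F$ is a finite sum of terms $m\otimes k$, with $m\in\cM(\Psi)$ and $k$ a Schwartz function, then $\|[\psi(x),F(\Pi)]\|\le C_F\Lip(\psi)$. Hence, for any $F\in C_0(\R,\cM(\Psi))$, this commutator tends to $0$ when $|\psi|\le1$ and $\Lip(\psi)\to0$.
\end{enumerate}
The next proof uses a slowly varying partition of unity, a standard technique in the theory of extensions (compare \cite{MT}).

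\begin{lemma}\label{glue}
Let $(u_r)_{r\ge0}$ be a locally Lipschitz path of unitaries in $1+C_0(\R,\cM(\Psi))$ with $u_0=1$. There is a unitary $U\in\cM(\Psi\otimes\cK)$ such that $Uy_FU^*\equiv y_{F'}$ whenever $F,F'\in C_0(\R,\Psi)$ satisfy $\|u_rFu_r^*-F'\|\to0$.
\end{lemma}
\begin{proof}
Let $\varepsilon=1/20$. Subdividing each interval $[n,n+1]$ finely enough, we find $0=r_0<r_1<\cdots\to\infty$ such that the unitaries $v_j=u_{r_j}(\Pi)$ satisfy $\sum\|v_{j+1}-v_j\|^2\le\varepsilon^2$. Choose a locally finite family of functions $0\le\psi_j\le1$ of $x$ such that
$$\sum_j\psi_j^2=1,\qquad\psi_j\psi_k=0\ \ (|j-k|>1),\qquad\Lip(\psi_j)\le2^{-j},\qquad\|[\psi_j,v_j]\|\le\varepsilon2^{-j},$$
with $\psi_0=1$ on $\R_+$ and every $\psi_j$ vanishing near $-\infty$. To do so, take consecutive intervals going from $0$ to $-\infty$. On the $j$-th interval let $(\psi_j,\psi_{j+1})$ be the cosine and sine of an affine function going from $0$ to $\pi/2$. By fact b), long enough intervals give the required bounds.

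Let $S:\cH\to\ell^2\otimes\cH$ be the isometry $\xi\mapsto(\psi_j\xi)_j$. Put
$$v=\operatorname{diag}(v_j),\qquad U_0=S^*vS,\qquad Z=vS-SU_0,$$
so that $Z^*Z=1-U_0^*U_0$. The components of $Z$ are
$$z_j=[v_j,\psi_j]+\sum_{|k-j|\le1}\psi_j\psi_k\big(\psi_k(v_j-v_k)+[\psi_k,v_k]\big).$$
Our choices give $\sum\|z_j\|^2\le(10\varepsilon)^2=1/4$. Each $z_jy_F$ is compact by fact a), since each $\psi_k$ vanishes at $-\infty$. So $Zy_F$ is compact. We have shown that
$$\|1-U_0^*U_0\|\le1/4\qquad\text{and}\qquad(1-U_0^*U_0)y_F\equiv0 .$$
The same argument with the $v_j^*$ applies to $1-U_0U_0^*$. Hence $U_0$ is invertible, and the unitary $U=U_0|U_0|^{-1}=|U_0^*|^{-1}U_0$ satisfies $Uy_F\equiv U_0y_F$ and $y_FU\equiv y_FU_0$ for every $F$.

The components $[\psi_j,F(\Pi)]g$ of $Sy_F-(1\otimes y_F)S$ are compact. By fact b), their norms are square summable for a dense set of $F$. Therefore $Sy_F\equiv(1\otimes y_F)S$ for all $F$, and likewise $y_FS^*\equiv S^*(1\otimes y_F)$. For $F,F'$ as in the statement, we obtain
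$$U_0y_F-y_{F'}U_0\equiv\sum_j\psi_j\,(u_{r_j}F-F'u_{r_j})(\Pi)\,g\,\psi_j+\sum_j\psi_j\,F'(\Pi)\,[v_j,g]\,\psi_j .$$
All the terms are compact, by fact a) and because $v_0=1$. The first series converges in norm, since its tail from index $n$ has norm at most $\sup_{j\ge n}\|u_{r_j}F-F'u_{r_j}\|$. For $j\ge1$ we have $g\psi_j=\psi_j$, so $[v_j,g]\psi_j=(1-g)[v_j,\psi_j]$. Hence the second series converges absolutely. We conclude that $Uy_F\equiv y_{F'}U$.
\end{proof}

\end{document}
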